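\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\1}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{nota}{Notation}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Convergence in the multilocus Levene model]{Multilocus selection in a subdivided population:\\ convergence without nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Levene model of selection, migration and recombination with any number of loci, alleles and demes, arbitrary dominance and no epistasis. We prove that the allele frequencies always converge. If each genotype that is heterozygous at two or more loci is viable in some deme, and all recombination fractions lie in $(0,1)$, then every trajectory converges to a single point in linkage equilibrium. This removes the genericity conditions from the results of Nagylaki and B\"urger, and convergence survives perturbations of size $\cO(t^{-\beta})$ with $\beta>1$. With epistasis the situation is different. We give one fitness scheme and one linkage map for which convergence fails at every sufficiently small selection intensity. Hence hyperbolicity cannot be dropped from the weak selection theorem of Nagylaki, Hofbauer and Brunovsk\'y.
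\end{abstract}

\maketitle

\section{Introduction}

Let $A_1,\dots,A_L$ be finite sets, the alleles at $L$ loci. Let $\cG:=A_1\times\dots\times A_L$ be the set of gametes and $\Delta$ the simplex of probability vectors on $\cG$. A genotype is a pair $(j,k)\in\cG^2$, and it is heterozygous at locus $n$ if $j_n\ne k_n$. For $I\subset[L]:=\{1,\dots,L\}$, let $\tau_I:\cG^2\to\cG^2$ exchange $j_n$ and $k_n$ for all $n\in I$. The \emph{Levene model} with soft selection is specified by
\begin{itemize}
\item deme sizes $c_1,\dots,c_\Gamma>0$ with sum one,
\item fitnesses $w_\alpha:\cG^2\to[0,\infty)$, $\alpha=1,\dots,\Gamma$, that are invariant under every $\tau_I$, and
\item a probability distribution $\nu$ on the subsets of $[L]$, the linkage map.
\end{itemize}
The mean fitness in deme $\alpha$ is $\bar w_\alpha(p):=\sum_{j,k}w_\alpha(j,k)p_jp_k$. Let $\Delta_+$ be the set of $p\in\Delta$ at which all mean fitnesses are positive. For $p\in\Delta_+$ we put
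\[
w^p(j,k):=\sum_\alpha c_\alpha\frac{w_\alpha(j,k)}{\bar w_\alpha(p)},\qquad q^p(j,k):=w^p(j,k)\,p_jp_k .
\]
Thus $q^p$ is the law of the genotype of an adult after selection within the demes. The adults mate at random across demes, and the gamete frequencies of the next generation are
\begin{equation}\label{eq:T}
(Tp)_j:=\sum_{I\subset[L]}\nu(I)\sum_{k\in\cG}q^p(\tau_I(j,k)).
\end{equation}
We say that there is \emph{no epistasis} if
\begin{equation}\label{eq:add}
w_\alpha(j,k)=\sum_{n=1}^L u_{\alpha,n}(j_n,k_n)
\end{equation}
with symmetric functions $u_{\alpha,n}$. In that case $T$ maps $\Delta_+$ into itself (Lemma~\ref{le:gain}), and we call $p_t:=T^tp_0$ a \emph{trajectory}. The marginal $\rho_n(p)$ of $p$ at locus $n$ is the vector of \emph{allele frequencies}. We write $\pi(p):=\rho_1(p)\otimes\dots\otimes\rho_L(p)$, and $p$ is in \emph{linkage equilibrium} if $p=\pi(p)$.

The question we address is whether, under \eqref{eq:add}, every trajectory converges, and whether its limit is in linkage equilibrium. The model goes back to \cite{Lev53} and is a standard description of selection in a heterogeneous environment; see the survey \cite{Bur14}. For a single deme the question has a classical answer. Mean fitness increases \cite{Ewe69}, and trajectories converge even if the equilibria form a continuum. See \cite{LA83} for one locus, and the theorem of Kun and Lyubich in \cite[Chapter~9]{Lyu92} for several loci.

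With several demes the fitnesses $w^p$ depend on the frequencies. Nagylaki \cite{Nag09} showed that
\[
F(p):=\sum_\alpha c_\alpha\log\bar w_\alpha(p)
\]
is nondecreasing. He deduced that the allele frequencies converge if their equilibria are isolated, and he proved that linkage disequilibrium disappears if there are two loci or if there is no dominance. B\"urger \cite{Bur10} obtained convergence to a point in linkage equilibrium under generic nondegeneracy conditions. Even for one locus, the general convergence theorem in \cite[Section~5]{Bur14} assumes isolated equilibria. Such conditions exclude natural cases. For example, manifolds of equilibria occur robustly among models without genotype-by-environment interaction \cite{Bur10}.

Our first result needs no assumption other than \eqref{eq:add}.

\begin{theorem}\label{thm:alleles}
Assume \eqref{eq:add} and let $K\subset\Delta_+$ be compact. There are $C,\delta>0$ such that every trajectory started in $K$ satisfies
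\[
\sum_{t\ge0}\sum_{n=1}^L\|\rho_n(p_{t+1})-\rho_n(p_t)\|_1\le C .
\]
The allele frequencies converge, and their distance to the limit is $\cO(t^{-\delta})$.
\end{theorem}

For $U\subset[L]$ let $r_U:=\nu(\{I:\emptyset\ne I\cap U\ne U\})$ be the probability that recombination splits $U$. We abbreviate $r_{\{n,n'\}}$ to $r_{nn'}$, and similarly for triples. To control the gamete frequencies we use two conditions:
\begin{enumerate}
\item[(A)] $0<r_{nn'}<1$ for all $n\ne n'$;
\item[(B)] each genotype that is heterozygous at two or more loci has positive fitness in at least one deme.
\end{enumerate}
The following is our main result.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:add}, (A) and (B). Every trajectory in $\Delta_+$ converges to a fixed point $p_\infty$ of $T$ that is in linkage equilibrium, and $\|p_t-p_\infty\|_1=\cO(t^{-\delta})$ for some $\delta>0$.
\end{theorem}

\begin{rem}
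Biological recombination fractions are at most $\frac12$, and loci with $r_{nn'}=0$ can be merged without affecting \eqref{eq:add}. Condition (B) is automatic if there are no lethal genotypes. Neither condition can be omitted (Section~\ref{sec:simple}). If (B) fails, the allele frequencies still converge by Theorem~\ref{thm:alleles}, but we do not determine whether the gamete frequencies do.
\end{rem}

Convergence persists under fading perturbations. We measure them in the Hellinger distance $d(p,p'):=|\sqrt p-\sqrt{p'}|$, where roots are taken coordinatewise.

\begin{theorem}\label{thm:pert}
Assume \eqref{eq:add}, (A) and (B). Let $(p_t)_{t\ge0}$ be any sequence in a compact subset of $\Delta_+$ such that $\eps_t:=d(p_{t+1},Tp_t)$ satisfies
\begin{equation}\label{eq:eps}
\sum_{t\ge0}(t+1)^\gamma\eps_t^2<\infty\quad\text{for some }\gamma>1 .
\end{equation}
Then $(p_t)$ converges to a fixed point of $T$ in linkage equilibrium.
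\end{theorem}

Condition \eqref{eq:eps} holds if $\eps_t=\cO(t^{-\beta})$ with $\beta>1$, and the theorem is false for $\gamma=1$. It applies to genetic drift in a growing population.

\begin{cor}\label{cor:WF}
Assume \eqref{eq:add} and (A), and let all fitnesses be positive. Given the past, let $p_{t+1}$ be the empirical distribution of $N_t$ independent samples from $Tp_t$. If $N_t\ge(t+1)^\kappa$ for some $\kappa>2$, then $(p_t)$ converges almost surely to a fixed point of $T$ in linkage equilibrium.
\end{cor}

Epistasis can produce cycles \cite{Aki82,Has81} and chaos \cite{Wei26}. Weak selection is expected to be better behaved. For one deme with fitness $1+sm$, Nagylaki, Hofbauer and Brunovsk\'y \cite{NHB99} proved that every trajectory converges when $s$ is small, provided that all equilibria of the limiting gradient flow are hyperbolic. In view of Theorem~\ref{thm:main} one might hope to remove this hypothesis as well. That is not possible.

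\begin{theorem}\label{thm:counter}
Let $\Gamma=1$, with eight loci and two alleles per locus. There are a linkage map with all $r_{nn'}\in[\frac14,\frac12]$, a function $m:\cG^2\to\R$ that is invariant under every $\tau_I$, and $s_0>0$ with the following property. For every $s\in(0,s_0)$, the model with fitness $1+sm$ has a nonempty open set of initial states from which the allele frequencies do not converge.
\end{theorem}

Here $m$ and $\nu$ stay fixed as $s\downarrow0$, and only constant viability selection and recombination act. Cycling near linkage equilibrium in a model with gene conversion was found in \cite{RRUJ19}.

The proof of Theorem~\ref{thm:alleles} applies the \L ojasiewicz inequality \cite{Loj65} to $F$ in the coordinates $\sqrt p$ of \cite{Aki79}. Recombination moves $p$ in directions that $F$ does not see, so convergence results for descent methods such as \cite{AMA05} do not apply to $p_t$. Their argument does, however, show that the standard deviation of fitness is summable in time. For Theorem~\ref{thm:main} we prove an entropy inequality that holds away from equilibrium, with an error of the size of this standard deviation. Entropy was used for additive selection by Kun and Lyubich, and our computation adapts the H-theorem for symmetric quadratic systems \cite{RSW92,CS18}. To handle perturbations we correct the Lyapunov function by a tail sum, as in \cite{HT01}. We then raise the \L ojasiewicz exponent towards one, as is done for diffusions in \cite{DK22}.

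\begin{nota}
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_1$ for the $\ell^1$-norm. The entropy is $H(p):=-\sum_jp_j\log p_j$, and $\KL$ is the relative entropy. The marginal of $p$ on the loci in $U$ is $p_U$. The constants $c,C>0$ may change from line to line. They depend on the model and on the compact set under consideration, unless a single sequence is being discussed.
\end{nota}

\section{Proof of Theorem~\ref{thm:alleles}}\label{sec:alleles}

For $p\in\Delta_+$ define
\[
W_j:=\sum_kw^p(j,k)p_k,\qquad \tilde p_j:=p_jW_j,\qquad \sigma(p)^2:=\sum_jp_j(W_j-1)^2 .
\]
The law $q^p$ is symmetric, and both of its marginals equal $\tilde p$. The allele at locus $n$ of a recombinant gamete is either $j_n$ or $k_n$. Hence, with or without epistasis,
\begin{equation}\label{eq:marg}
\rho_n(Tp)=\rho_n(\tilde p),\qquad \|\tilde p-p\|_1\le\sigma(p),\qquad d(\tilde p,p)\le\sigma(p).
\end{equation}
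The two bounds follow from the Cauchy--Schwarz inequality and from $|\sqrt W-1|\le|W-1|$.

In this section and the next we assume \eqref{eq:add}. Then each $\bar w_\alpha$ depends only on the allele frequencies, so that
\begin{equation}\label{eq:same}
\bar w_\alpha(Tp)=\bar w_\alpha(\tilde p).
\end{equation}
We begin with a quantitative form of the monotonicity of $F$ from \cite{Nag09}, which is an inequality of Baum--Eagon type \cite{BE67}.

\begin{lemma}\label{le:gain}
Let $p\in\Delta_+$ and $M\ge\max_{j,k}w^p(j,k)$. Then $Tp\in\Delta_+$ and
\[
F(Tp)\ge F(p)+\sigma(p)^2/M .
\]
\end{lemma}

\begin{proof}
Put $q_\alpha(j,k):=w_\alpha(j,k)p_jp_k/\bar w_\alpha(p)$. This is a probability vector, and $W_jW_k>0$ on its support. By \eqref{eq:same} and Jensen's inequality,
\[
\frac{\bar w_\alpha(Tp)}{\bar w_\alpha(p)}=\sum_{j,k}q_\alpha(j,k)W_jW_k\ge\exp\sum_{j,k}q_\alpha(j,k)\log(W_jW_k)>0 .
\]
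Take logarithms and average with the weights $c_\alpha$. Since $\sum_jp_jW_j=1$, we obtain
\[
F(Tp)-F(p)\ge2\sum_jp_j\,(W_j\log W_j-W_j+1).
\]
We have $0\le W_j\le M$ and $M\ge1$. By Taylor's formula, $x\log x-x+1\ge(x-1)^2/(2M)$ on $[0,M]$, which gives the claim.
\end{proof}

The mean fitnesses are bounded above. Hence each set $\{p\in\Delta_+:F(p)\ge\lambda\}$ is compact, and by Lemma~\ref{le:gain} it is mapped into itself by $T$. Every compact subset of $\Delta_+$ lies in such a set. \emph{From now on $K$ is a nonempty set of this form.} On $K$ the functions $w^p$ and $\sigma$ are bounded, and we fix $a>0$ with
\begin{equation}\label{eq:gain}
F(Tp)\ge F(p)+2a\,\sigma(p)^2\qquad(p\in K).
\end{equation}

We use the \L ojasiewicz inequality in the following form \cite{Loj65}. If $f$ is real analytic near $z_0$, then there are $C>0$ and $\theta\in[\frac12,1)$ such that $|f(z)-f(z_0)|^\theta\le C|\nabla f(z)|$ in a neighbourhood of $z_0$.

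\begin{lemma}\label{le:loja}
There are a nonempty finite set $\cL\subset\R$ and $\theta_0\in(\frac12,1)$ such that, for every $\theta\in[\theta_0,1)$ and all $p,p'\in K$,
\begin{align}
\dist(F(p),\cL)^\theta&\le C\sigma(p),\label{eq:loja}\\
|F(p')-F(p)|&\le4\sigma(p)\,d(p,p')+C\,d(p,p')^2.\label{eq:taylor}
\end{align}
\end{lemma}

\begin{proof}
Regard the $\bar w_\alpha$ as polynomials on $\R^\cG$, and write $z^2$ for the coordinatewise square. The function
\[
f(z):=F(z^2)-2|z|^2+2
\]
is analytic on an open neighbourhood of the compact set $\sqrt K$. Since $\partial F/\partial p_j=2W_j$, at $z=\sqrt p$ we have
\[
f(z)=F(p),\qquad \partial_jf(z)=4z_j(W_j-1),\qquad|\nabla f(z)|=4\sigma(p).
\]
This holds on the boundary of the simplex as well.

Cover $\sqrt K$ by finitely many neighbourhoods on which the \L ojasiewicz inequality holds. Let $\cL$ consist of the values of $f$ at their centres, and let $\theta_0\in(\frac12,1)$ be at least as large as all their exponents. Since $\dist(F,\cL)$ is bounded on $K$, \eqref{eq:loja} follows. Inequality \eqref{eq:taylor} is Taylor's formula for $f$ when $d(p,p')$ is small. Otherwise it follows from the boundedness of $F$ on $K$.
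\end{proof}

For $\theta\in[\theta_0,1)$ consider the continuous increasing function
\[
\varphi(y):=\int_0^y\dist(x,\cL)^{-\theta}\,dx .
\]
Let $p\in K$ with $\sigma:=\sigma(p)>0$, and let $y\in\R$. For $x\in[y,y+a\sigma^2]$, inequality \eqref{eq:loja} and $2\theta\ge1$ give
\[
\dist(x,\cL)^\theta\le\dist(F(p),\cL)^\theta+|y-F(p)|^\theta+(a\sigma^2)^\theta\le C\bigl(\sigma+|y-F(p)|^\theta\bigr).
\]
Therefore
\begin{equation}\label{eq:phi}
\varphi(y+a\sigma^2)-\varphi(y)\ge\frac{c\,\sigma^2}{\sigma+|y-F(p)|^\theta}.
\end{equation}
Taking $y=F(p)$ and using \eqref{eq:gain}, we get
\begin{equation}\label{eq:phiF}
\varphi(F(Tp))-\varphi(F(p))\ge c\,\sigma(p)\qquad(p\in K).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:alleles}]
Write $\sigma_t:=\sigma(p_t)$ and take $\theta=\theta_0$. Summing \eqref{eq:phiF} gives $\sum_t\sigma_t\le C$, uniformly in $p_0\in K$. By \eqref{eq:marg} this proves the first assertion.

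Let $F_\infty:=\lim F(p_t)$ and $h_t:=F_\infty-F(p_t)\ge0$. Since $\sigma_t\to0$, \eqref{eq:loja} shows that $F_\infty\in\cL$. Thus $\dist(F(p_t),\cL)=h_t$ for large $t$, and \eqref{eq:gain} gives $h_{t+1}\le h_t-c\,h_t^{2\theta}$. As long as $h_{t+1}>0$, convexity yields $h_{t+1}^{1-2\theta}\ge h_t^{1-2\theta}+c(2\theta-1)$. Hence $h_t=\cO(t^{-1/(2\theta-1)})$. Summing \eqref{eq:phiF} from a large time $t$ onwards, we find
\begin{equation}\label{eq:tail}
\sum_{u\ge t}\sigma_u\le C\,h_t^{1-\theta}=\cO\bigl(t^{-\frac{1-\theta}{2\theta-1}}\bigr).
\end{equation}
Together with \eqref{eq:marg}, this gives the rate.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:pert}}

In Section~\ref{sec:entropy} we show that linkage disequilibrium decreases up to an error of order $\sigma$. In Section~\ref{sec:perturbed} we show that $\sigma$ remains summable along perturbed trajectories. Section~\ref{sec:conclusion} combines the two estimates.

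\subsection{An entropy inequality away from equilibrium}\label{sec:entropy}

We measure linkage disequilibrium by
\[
R(p):=\KL(p\,\|\,\pi(p))=\sum_nH(\rho_n(p))-H(p).
\]
The map $z\mapsto z^2\log z^2$ is Lipschitz on $[0,1]$, and taking marginals does not increase $d$. Hence $H$, $H\circ\rho_n$ and $R$ are Lipschitz with respect to $d$. Using $d^2\le\|\cdot\|_1$ and Pinsker's inequality $\KL\ge\frac12\|\cdot\|_1^2$, we obtain
\begin{equation}\label{eq:R}
\tfrac12\|p-\pi(p)\|_1^2\le R(p)\le C\|p-\pi(p)\|_1^{1/2}.
\end{equation}

\begin{prop}\label{prop:entropy}
Assume (A) and (B). For all $p\in K$,
\[
R(Tp)\le R(p)-c\,R(p)^4+C\sigma(p).
\]
\end{prop}

\begin{proof}
Write $p':=Tp$, $q:=q^p$ and $\sigma:=\sigma(p)$. Define a probability vector on $\cG^2$ by
\[
\hat q(j,k):=\frac1Z\,w^p(j,k)\,p'_jp'_k,\qquad Z:=\sum_\alpha c_\alpha\frac{\bar w_\alpha(p')}{\bar w_\alpha(p)}>0 .
\]
It uses the fitnesses of the present generation and the frequencies of the next. We estimate
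\[
\mathcal D:=\sum_I\nu(I)\,\KL(q\circ\tau_I\,\|\,\hat q)
\]
from above and from below.

1) \emph{Upper bound.} Each $q\circ\tau_I$ is a symmetric probability vector, so both marginals of $\sum_I\nu(I)\,q\circ\tau_I$ equal $p'$. Since $w^p\circ\tau_I=w^p$, it follows that $q\circ\tau_I$ is absolutely continuous with respect to $\hat q$ whenever $\nu(I)>0$, and
\[
\frac{q\circ\tau_I}{\hat q}=Z\,\frac{(p\otimes p)\circ\tau_I}{p'\otimes p'}
\]
on the support of $q\circ\tau_I$. Consequently
\[
\mathcal D=\log Z+2\sum_j\tilde p_j\log p_j+2H(p').
\]
Let $M$ be an upper bound for $w^p$ on $K$. By \eqref{eq:same},
\[
Z=\sum_{j,k}q(j,k)W_jW_k=1+2\sigma^2+\sum_{j,k}q(j,k)(W_j-1)(W_k-1)\le1+(2+M)\sigma^2 .
\]
Since $x\log^2x\le1$ on $[0,1]$, the Cauchy--Schwarz inequality gives
\[
\sum_j\tilde p_j\log p_j=-H(p)+\sum_jp_j(W_j-1)\log p_j\le-H(p)+\sqrt{\#\cG}\;\sigma .
\]
Thus $\mathcal D\le2(H(p')-H(p))+C\sigma$. By \eqref{eq:marg} we also have $|H(\rho_n(p'))-H(\rho_n(p))|\le C\sigma$ for each $n$. Therefore
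\begin{equation}\label{eq:upper}
\mathcal D\le2\bigl(R(p)-R(p')\bigr)+C\sigma .
\end{equation}

2) \emph{Lower bound.} Let $I,J$ lie in the support of $\nu$, and let $B:=I\triangle J$. We have $\tau_I\circ\tau_J=\tau_B$, so Pinsker's inequality and the triangle inequality give
\[
\sum_{j,k}w^p(j,k)\,\bigl|(p\otimes p)(j,k)-(p\otimes p)(\tau_B(j,k))\bigr|=\|q\circ\tau_I-q\circ\tau_J\|_1\le C\sqrt{\mathcal D}.
\]
If $(j,k)$ is heterozygous at no more than one locus, then $\tau_B(j,k)\in\{(j,k),(k,j)\}$, and the difference in the sum vanishes. For all other genotypes, (B) and the boundedness of the $\bar w_\alpha$ give $w^p(j,k)\ge c$. Hence $\|p\otimes p-(p\otimes p)\circ\tau_B\|_1\le C\sqrt{\mathcal D}$. Passing to the first marginal, we get
\begin{equation}\label{eq:split}
\|p-p_B\otimes p_{B^c}\|_1\le C\sqrt{\mathcal D}.
\end{equation}

Let $\mathcal P$ be a partition of $[L]$, and let $\mathcal P'$ be its refinement by $\{B,B^c\}$. Taking marginals in \eqref{eq:split} gives
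\[
\Bigl\|\bigotimes_{U\in\mathcal P}p_U-\bigotimes_{U\in\mathcal P'}p_U\Bigr\|_1\le\sum_{U\in\mathcal P}\|p_U-p_{U\cap B}\otimes p_{U\setminus B}\|_1\le C\sqrt{\mathcal D}.
\]
By (A), for any two loci the support of $\nu$ contains a set $I$ that separates them and a set $J$ that does not. Then $I\triangle J$ separates them. So a bounded number of such refinements turns the trivial partition into the partition into singletons, and $\|p-\pi(p)\|_1\le C\sqrt{\mathcal D}$. By \eqref{eq:R} we conclude that $\mathcal D\ge cR(p)^4$. Together with \eqref{eq:upper}, this proves the proposition.
\end{proof}

\begin{rem}
By \eqref{eq:phiF} and Proposition~\ref{prop:entropy}, for large $C$ the continuous function $C\varphi(F)-R$ increases by at least $c(\sigma+R^4)$ in each generation. If $\sigma(p)=R(p)=0$, then $\tilde p=p$ and $q^p$ is invariant under every $\tau_I$, so $Tp=p$. Hence $C\varphi(F)-R$ is a strict Lyapunov function for the full system on $K$.
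\end{rem}

\subsection{Summability along perturbed trajectories}\label{sec:perturbed}

\begin{prop}\label{prop:pert}
If a sequence $(p_t)$ in $K$ satisfies \eqref{eq:eps}, then $\sum_t\eps_t<\infty$ and $\sum_t\sigma(p_t)<\infty$.
\end{prop}

\begin{proof}
The first claim follows from the Cauchy--Schwarz inequality. For the second, put $\sigma_t:=\sigma(p_t)$ and $E_t:=\sum_{u\ge t}\eps_u^2$. By \eqref{eq:eps}, $E_t=\cO(t^{-\gamma})$. Choose $\theta\in[\theta_0,1)$ with $\theta\gamma>1$, so that $\sum_tE_t^\theta<\infty$.

Apply \eqref{eq:taylor} with base point $p_{t+1}$, and then \eqref{eq:gain}. This gives
\begin{align*}
F(p_{t+1})&\ge F(Tp_t)-4\sigma_{t+1}\eps_t-C\eps_t^2\\
&\ge F(p_t)+2a\sigma_t^2-a\sigma_{t+1}^2-C_1\eps_t^2
\end{align*}
for a constant $C_1$. Hence the bounded sequence
\[
Y_t:=F(p_t)+a\sigma_t^2-C_1E_t
\]
satisfies $Y_{t+1}\ge Y_t+a\sigma_t^2$. Moreover, $|Y_t-F(p_t)|^\theta\le C(\sigma_t+E_t^\theta)$. If $\sigma_t>0$, then \eqref{eq:phi} with $y=Y_t$ yields
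\[
\varphi(Y_{t+1})-\varphi(Y_t)\ge\frac{c\,\sigma_t^2}{\sigma_t+E_t^\theta}\ge c\,(\sigma_t-E_t^\theta).
\]
The outer inequality also holds if $\sigma_t=0$. Summing over $t$ completes the proof.
\end{proof}

\subsection{Conclusion of the proofs}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:pert}]
Choose $K$ containing the sequence. By \eqref{eq:marg} and $\|\cdot\|_1\le2d$,
\[
\|\rho_n(p_{t+1})-\rho_n(p_t)\|_1\le\sigma_t+2\eps_t ,
\]
which is summable by Proposition~\ref{prop:pert}. Hence $\pi(p_t)$ converges to a product measure $p_\infty$. Since $R$ is Lipschitz with respect to $d$, Proposition~\ref{prop:entropy} gives
\begin{equation}\label{eq:rec}
R(p_{t+1})\le R(p_t)-c\,R(p_t)^4+C(\sigma_t+\eps_t).
\end{equation}
Therefore $\sum_tR(p_t)^4<\infty$, and \eqref{eq:R} shows that $p_t\to p_\infty\in K$. Finally, $T$ is continuous on $K$ and $\eps_t\to0$, so $Tp_\infty=p_\infty$.
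\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The trajectory stays in $K=\{F\ge F(p_0)\}$, so Theorem~\ref{thm:pert} applies with $\eps_t=0$. It remains to prove the rate. Since $\sum_uR(p_u)^4<\infty$, there is $u\in[t/2,t]$ with $R(p_u)\le Ct^{-1/4}$. By \eqref{eq:rec},
\[
R(p_t)\le Ct^{-1/4}+C\sum_{u\ge t/2}\sigma_u .
\]
By \eqref{eq:tail} and \eqref{eq:R}, $\|p_t-\pi(p_t)\|_1$ is bounded by a negative power of $t$. The same holds for $\|\pi(p_t)-p_\infty\|_1$ by Theorem~\ref{thm:alleles}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:WF}]
Here $\Delta_+=\Delta$ is compact and (B) holds. We have $(\sqrt x-\sqrt y)^2\le(x-y)^2/y$ for $y>0$, and types of probability zero are never sampled. The binomial variance formula thus gives $\E[\eps_t^2]\le\#\cG/N_t$. For $\gamma\in(1,\kappa-1)$, the series in \eqref{eq:eps} therefore has finite expectation. So Theorem~\ref{thm:pert} applies almost surely.
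\end{proof}

\section{Optimality of the assumptions}

In this section there is one deme, and each locus has the alleles $\pm1$.

\subsection{Conditions (A), (B) and the size of the perturbation}\label{sec:simple}

Let $L=2$, and let $p$ have uniform allele frequencies at both loci.

For $w(j,k)=\1_{\{j_1=k_1\}}+\1_{\{j_2=k_2\}}$ we have $W\equiv1$. The double heterozygotes are lethal, so recombination has no effect. Every such $p$ is a fixed point, whether or not it is in linkage equilibrium. Thus (B) is needed.

For $w(j,k)=\1_{\{j_1\ne k_1\}}$, condition (B) holds. If $r_{12}=1$, then $(Tp)_{(j_1,j_2)}=p_{(-j_1,j_2)}$, which gives orbits of period two. If $r_{12}=0$, every such $p$ is a fixed point. Thus both inequalities in (A) are needed.

Finally let $L=1$ and $w\equiv1$, so that $T$ is the identity. The sequence $p_t=(\cos^2\psi_t,\sin^2\psi_t)$ with $\psi_t=\log\log(t+3)$ has $\eps_t=\cO(1/(t\log t))$. It satisfies the bound in \eqref{eq:eps} with $\gamma=1$, and it does not converge.

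\subsection{An expansion for weak selection}

We now prepare the proof of Theorem~\ref{thm:counter}. Expansions of the following kind are standard in the theory of quasi-linkage equilibrium \cite{BT91,Nag93}. We need the term of second order in $s$, so we derive it explicitly.

Let $Q$ be a polynomial on $\R^L$ of degree at most two in each variable. In each monomial, replace a factor $x_n^2$ by $x_ny_n$ and a simple factor $x_n$ by $(x_n+y_n)/2$. The resulting polynomial $m(x,y)$ is affine in each variable and symmetric in each pair $(x_n,y_n)$, and $m(x,x)=Q(x)$. Its restriction to $\cG^2$ is invariant under every $\tau_I$. For small $s\ge0$, let $T_s$ be the map \eqref{eq:T} for the positive fitness $1+sm$.

For $p\in\Delta$ and $U\subset[L]$ put
\begin{gather*}
x_n:=\sum_jj_np_j,\qquad v_n:=1-x_n^2,\qquad v_U:=\prod_{n\in U}v_n,\\
\xi_U(j):=\prod_{n\in U}(j_n-x_n),\qquad D_U:=\sum_j\xi_U(j)p_j .
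\end{gather*}
Then $D_\emptyset=1$ and $D_{\{n\}}=0$. Let $D:=(D_U)_{\#U\ge2}$, and let $\|D\|$ be its maximum norm. Write $\pi_x(j):=\prod_n\frac12(1+x_nj_n)$ and $\partial_U:=\prod_{n\in U}\partial/\partial x_n$. A computation at a single locus shows that
\begin{equation}\label{eq:xi}
\xi_{\{n\}}\,\partial_U\pi_x=\begin{cases}v_n\,\partial_{U\cup\{n\}}\pi_x,&n\notin U,\\ \partial_{U\setminus\{n\}}\pi_x-2x_n\,\partial_U\pi_x,&n\in U.\end{cases}
\end{equation}
In particular, $\xi_U\pi_x=v_U\,\partial_U\pi_x$. For $x\in(-1,1)^L$ the $\xi_U$ form an orthogonal basis of $L^2(\pi_x)$ with squared norms $v_U$. Hence
\begin{equation}\label{eq:coord}
p=\pi_x+\sum_{\#U\ge2}D_U\,\partial_U\pi_x .
\end{equation}
Without selection, $x$ is preserved and
\begin{equation}\label{eq:neutral}
D_U(T_0p)=\sum_I\nu(I)\,D_{U\cap I}D_{U\setminus I}=(1-r_U)D_U+\Theta_U(D)\qquad(\#U\ge2),
\end{equation}
where $\Theta_U$ is a quadratic form with $|\Theta_U(D)|\le\|D\|^2$.

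Define $e_U:=2^{-\#U}\partial_UQ$ and $e_n:=e_{\{n\}}$. Assuming (A), set
\begin{align*}
b_{n,U}&:=\partial_ne_U+\1_{\{n\in U\}}\,\frac{e_{U\setminus\{n\}}-2x_ne_U}{v_n},\\
g_n&:=\sum_{\#U\ge2}\frac{v_U\,e_U\,b_{n,U}}{r_U}.
\end{align*}

\begin{lemma}\label{le:exp}
Fix $C_0>0$. The following estimates hold as $s\downarrow0$, uniformly over $p\in\Delta$ with $\max_n|x_n|\le\frac34$ and $\|D\|\le C_0s$.
\begin{enumerate}
\item[(i)] $x_n(T_sp)-x_n=s\,v_ne_n(x)+\cO(s^2)$.
\item[(ii)] If $T_sp=p$, then $e_n(x)+s\,g_n(x)=\cO(s^2)$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $m$ is affine in each variable, $\sum_{j,k}m(j,k)\pi_x(j)\pi_y(k)=m(x,y)$. Denote derivatives with respect to the two arguments by $\partial^x$ and $\partial^y$, and evaluate them at $y=x$. The symmetry of $m$ gives $\partial^x_Um=\partial^y_Um=e_U$, by induction on $U$. It also shows that $\partial^x_n\partial^y_Um$ equals $\frac12\partial_ne_U$ if $n\notin U$, and $\partial_ne_U$ if $n\in U$.

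Let $\bar m:=\sum_{j,k}m(j,k)p_jp_k$. By \eqref{eq:marg},
\[
x_n(T_sp)-x_n=\frac s{1+s\bar m}\sum_{j,k}\xi_{\{n\}}(j)\,m(j,k)\,p_jp_k .
\]
Insert \eqref{eq:coord} for both $p_j$ and $p_k$, and use \eqref{eq:xi}. The term without $D$ is $v_ne_n$. The terms linear in $D_U$ are as follows.
\begin{itemize}
\item From $p_k$ we get $v_n\partial^x_n\partial^y_Um$.
\item From $p_j$ we get $v_ne_{U\cup\{n\}}=\frac12v_n\partial_ne_U$ if $n\notin U$, and $e_{U\setminus\{n\}}-2x_ne_U$ if $n\in U$.
\end{itemize}
In both cases their sum is $v_nb_{n,U}$. Thus
\begin{equation}\label{eq:dx}
x_n(T_sp)-x_n=\frac{s\,v_n}{1+s\bar m}\Bigl(e_n+\sum_{\#U\ge2}D_U\,b_{n,U}+\cO(s^2)\Bigr),
\end{equation}
which implies (i).

Now let $T_sp=p$. Since $p=\pi_x+\cO(s)$, we have
\[
q^p=p\otimes p+s\,(m-Q(x))\,\pi_x\otimes\pi_x+\cO(s^2).
\]
The second term is invariant under every $\tau_I$. For $\#U\ge2$, its integral against $\xi_U(j)$ is $s\,v_Ue_U$. Integrating the identity $p=T_sp$ against $\xi_U$ and using \eqref{eq:neutral}, we get $D_U=(1-r_U)D_U+s\,v_Ue_U+\cO(s^2)$. Hence $D_U=s\,v_Ue_U/r_U+\cO(s^2)$. Substituting this into \eqref{eq:dx}, whose left-hand side is zero, proves (ii).
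\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

We choose $Q$ to have a circle of maxima, and we use an asymmetry of the linkage map to make $g$ point along this circle.

1) \emph{The model.} Arrange the eight loci on four chromosomes, $(1,5,6)$, $(2,7,8)$, $(3)$ and $(4)$. The chromosomes assort independently. Between neighbouring loci on a chromosome, the parent of origin switches with probability $\frac14$, independently for different intervals. Then all $r_{nn'}$ lie in $[\frac14,\frac12]$, so $r_U\ge\frac14$ whenever $\#U\ge2$. Furthermore,
\[
r_{56}=r_{78}=\tfrac14,\qquad r_{156}=r_{278}=\tfrac7{16},\qquad r_{178}=r_{256}=\tfrac58 .
\]
For a parameter $\eta\in(0,1]$, to be fixed below, let
\begin{align*}
P(x)&:=(x_1-x_3)^2+(x_2-x_4)^2+\bigl(x_1x_3+x_2x_4-\tfrac14\bigr)^2,\\
Q(x)&:=-\eta P(x)+x_5x_6(x_1+x_2)+x_7x_8(x_1-x_2)-2\sum_{n=5}^8x_n^2 .
\end{align*}
The polynomial $Q$ has degree at most two in each variable. On $[-1,1]^8$ we have $Q\le-\eta P-\sum_{n\ge5}x_n^2$. So the maximum of $Q$ on the cube is $0$, and it is attained exactly on the circle
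\[
S:=\bigl\{x_1=x_3,\ x_2=x_4,\ x_1^2+x_2^2=\tfrac14,\ x_5=\dots=x_8=0\bigr\}.
\]
The vector field $\omega(x):=(-x_2,x_1,-x_4,x_3,0,0,0,0)$ satisfies $\omega\cdot\nabla P=0$. Hence
\begin{equation}\label{eq:rot}
\omega\cdot\nabla Q=x_5x_6(x_1-x_2)-x_7x_8(x_1+x_2).
\end{equation}

2) \emph{The drift on $S$.} We compute $g_n$ on $S$ for $n\le4$. If $U\subset\{1,\dots,4\}$, then both $e_U$ and $b_{n,U}$ are $\cO(\eta)$ on $S$, so these sets contribute $\cO(\eta^2)$. Among the other sets with $\#U\ge2$, the only ones for which $e_U$ can be nonzero on $S$ are given by
\begin{gather*}
e_{56}=\tfrac14(x_1+x_2),\qquad e_{156}=e_{256}=\tfrac18,\\
e_{78}=\tfrac14(x_1-x_2),\qquad e_{178}=-e_{278}=\tfrac18 .
\end{gather*}
They contribute nothing to $g_3$ and $g_4$. For $g_1$ and $g_2$ we obtain, up to $\cO(\eta^2)$,
\begin{align*}
g_1&=\frac{x_1+x_2}{16\,r_{56}}+\frac{x_1-x_2}{16\,r_{78}}+\frac{x_2}{32\,r_{156}}-\frac{x_2}{32\,r_{178}}=\frac{x_1}2+\frac3{140}\,x_2,\\
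g_2&=\frac{x_1+x_2}{16\,r_{56}}-\frac{x_1-x_2}{16\,r_{78}}+\frac{x_1}{32\,r_{256}}-\frac{x_1}{32\,r_{278}}=\frac{x_2}2-\frac3{140}\,x_1 .
\end{align*}
Consequently $\omega\cdot g=-\frac3{560}+\cO(\eta^2)$ uniformly on $S$. Fix $\eta$ so small that $\omega\cdot g<0$ on $S$. This determines $m$.

The compact sets $N:=\{x\in[-1,1]^8:Q(x)\ge-2\delta\}$ shrink to $S$ as $\delta\downarrow0$, and a polynomial has only finitely many critical values. So we can fix $\delta>0$ such that
\begin{itemize}
\item $\max_n|x_n|\le\frac34$ and $\omega\cdot g\le-c<0$ on $N$, and
\item $\nabla Q\ne0$ on $N\cap\{Q\le-\delta\}$.
\end{itemize}

3) \emph{An invariant set.} The maps $T_s$ and $T_0$ differ by $\cO(s)$ in $C^1(\Delta)$, and $D$ is a polynomial in $p$. By \eqref{eq:neutral} there is therefore $C_2>0$ with
\[
\|D(T_sp)\|\le\tfrac34\|D\|+\|D\|^2+C_2s .
\]
Put $C_0:=8C_2$ and
\[
\Omega_s:=\{p\in\Delta:\ x\in N,\ \|D\|\le C_0s\}.
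\]
This set is compact, and it contains a neighbourhood in $\Delta$ of $\pi_x$ for each $x\in S$. If $C_0s\le\frac18$, the bound $\|D\|\le C_0s$ is preserved by $T_s$. By Lemma~\ref{le:exp}(i), on $\Omega_s$ we have
\[
Q(x(T_sp))=Q(x)+\frac s2\sum_nv_n(\partial_nQ)^2+\cO(s^2).
\]
For small $s$, the value of $Q$ thus increases if $Q(x)\le-\delta$, and it stays above $-2\delta$ if $Q(x)>-\delta$. Hence $T_s\Omega_s\subset\Omega_s$.

4) \emph{There is no fixed point in $\Omega_s$.} Suppose that $p\in\Omega_s$ is fixed. By Lemma~\ref{le:exp}(ii),
\begin{equation}\label{eq:fix}
\tfrac12\nabla Q(x)+s\,g(x)=\cO(s^2).
\end{equation}
In particular, $\partial_5Q=-4x_5+(x_1+x_2)x_6$ and $\partial_6Q=-4x_6+(x_1+x_2)x_5$ are $\cO(s)$. Since $|x_1+x_2|\le2$, this gives $x_5,x_6=\cO(s)$. In the same way, $x_7,x_8=\cO(s)$. By \eqref{eq:rot}, $\omega\cdot\nabla Q=\cO(s^2)$. Taking the scalar product of \eqref{eq:fix} with $\omega$, we get $\omega\cdot g=\cO(s)$. For small $s$ this contradicts $\omega\cdot g\le-c$.

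5) \emph{The allele frequencies do not converge.} Let $(p_t)$ be a trajectory in $\Omega_s$ with coordinates $(x^t,D^t)$, and suppose that $x^t$ converges. For small $s$, every pair $(x,D)$ with $x\in[-\frac34,\frac34]^8$ and $\|D\|\le C_0s$ defines a point of $\Delta$ through \eqref{eq:coord}. On this convex set the $D$-component of $T_s$ is Lipschitz in $x$. By \eqref{eq:neutral}, it is Lipschitz in $D$ with constant $\frac34+\cO(s)\le\frac78$. Hence $a_t:=\sup_{u\ge0}\|D^{t+u}-D^t\|$ satisfies
\[
a_{t+1}\le\tfrac78a_t+C\sup_{u\ge0}|x^{t+u}-x^t| ,
\]
and so $a_t\to0$. Then $p_t$ converges, and its limit is a fixed point in $\Omega_s$. This contradicts step 4. Thus the interior of $\Omega_s$ is the required open set. \qed

\begin{thebibliography}{RRUJ19}

\bibitem[AMA05]{AMA05}
P.-A. Absil, R.~Mahony, and B.~Andrews.
\newblock Convergence of the iterates of descent methods for analytic cost functions.
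\newblock {\em SIAM J. Optim.}, 16:531--547, 2005.

\bibitem[Aki79]{Aki79}
E.~Akin.
\newblock {\em The Geometry of Population Genetics}.
\newblock Lecture Notes in Biomathematics 31. Springer, 1979.

\bibitem[Aki82]{Aki82}
E.~Akin.
\newblock Cycling in simple genetic systems.
\newblock {\em J. Math. Biol.}, 13:305--324, 1982.

\bibitem[BE67]{BE67}
L.~E. Baum and J.~A. Eagon.
\newblock An inequality with applications to statistical estimation for probabilistic functions of Markov processes and to a model for ecology.
\newblock {\em Bull. Amer. Math. Soc.}, 73:360--363, 1967.

\bibitem[BT91]{BT91}
N.~H. Barton and M.~Turelli.
\newblock Natural and sexual selection on many loci.
\newblock {\em Genetics}, 127:229--255, 1991.

\bibitem[B\"ur10]{Bur10}
R.~B\"urger.
\newblock Evolution and polymorphism in the multilocus Levene model with no or weak epistasis.
\newblock {\em Theor. Popul. Biol.}, 78:123--138, 2010.

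\bibitem[B\"ur14]{Bur14}
R.~B\"urger.
\newblock A survey of migration-selection models in population genetics.
\newblock {\em Discrete Contin. Dyn. Syst. Ser. B}, 19:883--959, 2014. arXiv:1309.2576.

\bibitem[CS18]{CS18}
P.~Caputo and A.~Sinclair.
\newblock Entropy production in nonlinear recombination models.
\newblock {\em Bernoulli}, 24:3246--3282, 2018.

\bibitem[DK22]{DK22}
S.~Dereich and S.~Kassing.
\newblock Cooling down stochastic differential equations: almost sure convergence.
\newblock {\em Stochastic Process. Appl.}, 152:289--311, 2022. arXiv:2106.03510.

\bibitem[Ewe69]{Ewe69}
W.~J. Ewens.
\newblock Mean fitness increases when fitnesses are additive.
\newblock {\em Nature}, 221:1076, 1969.

\bibitem[Has81]{Has81}
A.~Hastings.
\newblock Stable cycling in discrete-time genetic models.
\newblock {\em Proc. Natl. Acad. Sci. USA}, 78:7224--7225, 1981.

\bibitem[HT01]{HT01}
S.-Z. Huang and P.~Tak\'a\v c.
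\newblock Convergence in gradient-like systems which are asymptotically autonomous and analytic.
\newblock {\em Nonlinear Anal.}, 46:675--698, 2001.

\bibitem[LA83]{LA83}
V.~Losert and E.~Akin.
\newblock Dynamics of games and genes: discrete versus continuous time.
\newblock {\em J. Math. Biol.}, 17:241--251, 1983.

\bibitem[Lev53]{Lev53}
H.~Levene.
\newblock Genetic equilibrium when more than one ecological niche is available.
\newblock {\em Amer. Nat.}, 87:331--333, 1953.

\bibitem[\L oj65]{Loj65}
S.~\L ojasiewicz.
\newblock {\em Ensembles semi-analytiques}.
\newblock Lecture notes, IHES, 1965.

\bibitem[Lyu92]{Lyu92}
Yu.~I. Lyubich.
\newblock {\em Mathematical Structures in Population Genetics}.
\newblock Springer, 1992.

\bibitem[Nag93]{Nag93}
T.~Nagylaki.
\newblock The evolution of multilocus systems under weak selection.
\newblock {\em Genetics}, 134:627--647, 1993.

\bibitem[Nag09]{Nag09}
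T.~Nagylaki.
\newblock Evolution under the multilocus Levene model without epistasis.
\newblock {\em Theor. Popul. Biol.}, 76:197--213, 2009.

\bibitem[NHB99]{NHB99}
T.~Nagylaki, J.~Hofbauer, and P.~Brunovsk\'y.
\newblock Convergence of multilocus systems under weak epistasis or weak selection.
\newblock {\em J. Math. Biol.}, 38:103--133, 1999.

\bibitem[RRUJ19]{RRUJ19}
T.~W. Russell, M.~J. Russell, F.~\'Ubeda, and V.~A.~A. Jansen.
\newblock Stable cycling in quasi-linkage equilibrium: fluctuating dynamics under gene conversion and selection.
\newblock arXiv:1905.03723, 2019.

\bibitem[RSW92]{RSW92}
Y.~Rabinovich, A.~Sinclair, and A.~Wigderson.
\newblock Quadratic dynamical systems.
\newblock In {\em Proc. 33rd IEEE Symposium on Foundations of Computer Science}, pages 304--313, 1992.

\bibitem[Wei26]{Wei26}
D.~B. Weissman.
\newblock Constant selection on haplotypes can maintain genetic diversity and lead to cycles and chaos.
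\newblock arXiv:2612.27555, 2026.

\end{thebibliography}

\end{document}
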